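\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\esc}{\operatorname{esc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Lipschitz free spaces over Banach spaces and over compact metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that the Lipschitz-free space over an infinite dimensional Banach space with the Radon-Nikod\'ym property, such as $\ell_1$ or $\ell_2$, is not isomorphic to the free space over any compact metric space. We also prove that the free space over an infinite dimensional Banach space is never isomorphic to a complemented subspace of the free space over a compact subset of a space with the Radon-Nikod\'ym property, nor of an $\ell_1$-sum of free spaces over finite dimensional spaces. This answers a question by L.~Garc\'{\i}a-Lirola and A.~Proch\'azka, and the remaining case of a question by L.~Candido, M.~C\'uth and M.~Doucha.
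\end{abstract}

\markboth{}{}

\section{Introduction}

For a metric space $(M,d)$ with a base point $0$, let $\Lip_0(M)$ be the space of real Lipschitz functions on $M$ with $f(0)=0$, normed by the Lipschitz constant $\Lip(f)$. The evaluations $\delta(u)$, $u\in M$, span a closed subspace $\F(M)$ of $\Lip_0(M)^*$, the \emph{Lipschitz-free space over} $M$, whose dual is $\Lip_0(M)$. On bounded subsets of $\Lip_0(M)$, weak$^*$ convergence means pointwise convergence, or equivalently uniform convergence on compact sets. We refer to \cite{GK} and \cite{W} for these facts. A Banach space $Y$ has the \emph{Radon-Nikod\'ym property} (RNP in short) if every bounded operator from $L_1$ of a probability space into $Y$ is given by integration against a bounded Bochner measurable function. Reflexive spaces and separable duals have the RNP, and it passes to closed subspaces (see \cite{DU}).

A large part of a Banach space can be recovered from free spaces over its compact subsets. G.~Godefroy and N.~Kalton \cite{GK} lifted a separable Banach space $X$ into $\F(X)$ by averaging directional derivatives over a cube. G.~Godefroy and N.~Ozawa \cite{GO} deduced that $X$ is complemented in $\F(K)$ for some compact convex $K\subset X$. Then P.~H\'ajek, G.~Lancien and E.~Perneck\'a \cite{HLP} observed that these averages hardly change when a set of small measure is discarded, so that $K$ can even be a Cantor set. It is natural to ask whether a compact set can capture $\F(X)$ itself. L.~Garc\'{\i}a-Lirola and A.~Proch\'azka \cite{GP} asked whether every separable Banach space $X$ contains a compact set $K$ such that $\F(X)$ is isomorphic to $\F(K)$.

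Here is the state of this problem. The answer is positive when $X$ is finite dimensional, by a theorem of P.~Kaufmann \cite{Kau}, and when $X$ is Pe\l czy\'nski's universal basis space \cite{GP}. R.~Aliaga and R.~Medina \cite{AM} showed that the dual statement holds for every $X$ with a finite dimensional decomposition: there is a compact $K\subset X$ such that $\Lip_0(X)$ is isomorphic to $\Lip_0(K)$. In the other direction, E.~Basset \cite{B} found separable metric spaces whose free spaces are not isomorphic to any free space over a compact space. Her examples are purely 1-unrectifiable, so they are very far from Banach spaces. For Banach spaces the problem is recorded as open in \cite{AM}, even if $K$ is allowed to be an arbitrary compact metric space.

In section \ref{Main} we answer both versions negatively, for every infinite dimensional $X$ with the RNP. We also obtain that $\F(\ell_1)$ is not isomorphic to $(\sum_n\F(\ell_1^n))_{\ell_1}$. The corresponding question for $\ell_p$, $1\le p<\infty$, is Question 8 in \cite{CCD}. F.~Mason \cite{M} settled it for $p>1$ by means of the Dunford-Pettis property.

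Our proof, like that of \cite{HLP}, involves averaging. In section \ref{Averages} we write derivatives along planes as averages of difference quotients, and we discard sets of small measure until these averages depend on only countably many data. In section \ref{Proof}, Baire's theorem provides infinitely many well separated planes with the same data, and we show that a compact space cannot accommodate them.

Several ideas are borrowed. Difference quotients are handled through de Leeuw's transform (see \cite{W}). Representing an operator by a kernel and isolating an atomic part goes back to Kalton's work on $L_1$ \cite{K1}. We use the product rule on uniformly small functions as J.~Bourgain did in \cite{Bo} (see also \cite{M}). Testing against divergence free fields is in the spirit of \cite{Ki} and \cite{NS}, and Lemma \ref{trunc} uses the concentration function of \cite{L}. Finally, we rely on the compact reduction theorem of R.~Aliaga, C.~No\^us, C.~Petitjean and A.~Proch\'azka \cite{ANPP}.

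\section{Free spaces over compact spaces and the RNP}\label{Main}

All our results follow from the next statement.

\begin{Theorem}\label{main}
Let $Z$ be a nonempty complete metric space in which no nonempty open set is totally bounded. Let $N$ be a closed subset of a Banach space $Y$ with the RNP, and let $K$ be a compact metric space such that $\F(K)$ is isomorphic to a complemented subspace of $\F(N)$. Then $\F(\R^2\times Z)$ is not isomorphic to a complemented subspace of $\F(K)$.
\end{Theorem}

We first derive its consequences. Note that an infinite dimensional Banach space is isomorphic to $\R^2\times Z$, where $Z$ is a subspace of codimension two, and that such a $Z$ satisfies our assumption.

\begin{Corollary}\label{corRNP}
Let $X$ be a Banach space with the RNP. Then $\F(X)$ is isomorphic to the free space over a compact metric space if and only if $X$ is finite dimensional.
\end{Corollary}

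\begin{proof}
If $X$ is infinite dimensional, apply Theorem \ref{main} with $N=Y=X$. For the converse, $\F(X)$ is isomorphic to $\F(B_X)$ by \cite{Kau}.
\end{proof}

Taking $N=K$ gives the following, which should be compared with the main theorem of \cite{HLP}.

\begin{Corollary}\label{corsub}
Let $K$ be a compact subset of a Banach space with the RNP and let $X$ be any infinite dimensional Banach space. Then $\F(X)$ is not isomorphic to a complemented subspace of $\F(K)$.
\end{Corollary}

\begin{Corollary}
Let $X$ be an infinite dimensional Banach space and let $(E_n)$ be a sequence of finite dimensional spaces. Then $\F(X)$ is not isomorphic to a complemented subspace of $(\sum_n\F(E_n))_{\ell_1}$.
\end{Corollary}

\begin{proof}
By Kalton's decomposition (Lemma 4.2 in \cite{K2}), for every Banach space $E$ there are operators $S_k:\F(E)\to\F(2^{k+1}B_E)$, $k\in\mathbb Z$, such that $\gamma=\sum_kS_k\gamma$ and $\sum_k\|S_k\gamma\|\le\lambda\|\gamma\|$ for all $\gamma$, with $\lambda$ universal. Free spaces are invariant under dilations. So, if $(G_j)$ lists each $E_n$ infinitely often, $(\sum_n\F(E_n))_{\ell_1}$ is isomorphic to a complemented subspace of $(\sum_j\F(j^{-1}B_{G_j}))_{\ell_1}$. The latter is the free space over the compact subset $\bigcup_jj^{-1}B_{G_j}$ of the separable dual $(\sum_jG_j)_{\ell_1}$, and Corollary \ref{corsub} applies.
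\end{proof}

\noindent{\bf Remark.} The RNP cannot be omitted from Corollary \ref{corRNP}, in view of the example in \cite{GP}. We do not know which separable spaces failing the RNP have a free space isomorphic to the free space over a compact space.

\section{Operators as averages}\label{Averages}

Operators between Lipschitz spaces will be extended by linearity to complex valued functions. For a function $F$ and $s>0$, we write $[F]_s$ for the composition of $F$ with the nearest point projection onto the disc $\{|t|\le s\}$.

Let $M'$ be a metric space with at least two points. We denote by $\Omega(M')$ the Stone-\v Cech compactification of the discrete set of pairs $(u,u')$ of distinct points of $M'$. Its elements are ultrafilters, and every bounded function of a pair extends continuously to it. This applies to
$$\partial f(u,u')=\frac{f(u)-f(u')}{d(u,u')}\quad\text{and}\quad \ell(u,u')=\min(1,d(u,u')),$$
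where $f$ is Lipschitz. A bounded function $b$ on $M'$ is regarded as a function on $\Omega(M')$ through the first point of the pair. If $b$ and $h$ are bounded and Lipschitz, then $\partial(bh)(u,u')=b(u)\partial h(u,u')+h(u')\partial b(u,u')$. Thus, on $\Omega(M')$,
\begin{equation}\label{leibniz}
|\partial(bh)-b\,\partial h|\le\|h\|_\infty\Lip(b)\quad\text{and}\quad \ell\,|\partial h|\le2\|h\|_\infty .
\end{equation}
We say that $\omega$ \emph{sits at} $u_0\in M'$ if both points of the pair converge to $u_0$ along $\omega$. In that case $\partial f(\omega)$ depends only on the values of $f$ near $u_0$, and $\partial(\varphi\circ h)(\omega)=\nabla\varphi(h(u_0))\cdot\partial h(\omega)$ whenever $h:M'\to\R^n$ is Lipschitz and $\varphi$ is of class $C^1$.

\begin{Lemma}\label{kernel}
Let $\PP$ be a Radon probability on a compact space $\Sigma$ and let $T:\Lip_0(M')\to L_\infty(\PP;\R^n)$ be a bounded operator. There exist a Radon probability on $\Sigma\times\Omega(M')$ with first marginal $\PP$ and a Borel map $a:\Sigma\times\Omega(M')\to\R^n$, with coordinates bounded by $n\|T\|$, such that
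$$\forall f\in\Lip_0(M')\qquad Tf=\EE(a\,\partial f\mid\Sigma).$$
\end{Lemma}

\begin{proof}
Assume that $\|T\|=1$ and let $T^j$ be a coordinate of $T$. If $U=\sum_ih_i\otimes\partial f_i$ is a finite sum with $h_i\in C(\Sigma)$, then for almost every $\sigma$
$$\Big|\sum_ih_i(\sigma)T^jf_i(\sigma)\Big|\le\Lip\Big(\sum_ih_i(\sigma)f_i\Big)=\max_\omega|U(\sigma,\omega)|.$$
So the functional $U\mapsto\sum_i\int h_iT^jf_i\,d\PP$ is dominated by the seminorm $\int\max_\omega|U|\,d\PP$. By the Hahn-Banach theorem, it is given by a Radon measure $\lambda_j$ on $\Sigma\times\Omega(M')$ such that the first marginal of $|\lambda_j|$ is at most $\PP$. Let $\PP_0$ be the first marginal of $\frac1n\sum_j|\lambda_j|$ and fix any $\omega_0$. The probability $\frac1n\sum_j|\lambda_j|+(\PP-\PP_0)\otimes\delta_{\omega_0}$, together with the densities of the $\lambda_j$'s with respect to it, is as required.
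\end{proof}

From now on, and until the end of the proof of Theorem \ref{main}, we assume that its conclusion fails. We equip $M=\R^2\times Z$ with the maximum of the two distances and with a base point in $\{0\}\times Z$. Since $\F(K)$ is separable, we may assume that $N$ and $Y$ are separable, and also that the base point of $N$ is the origin of $Y$. Taking adjoints, we get weak$^*$ continuous operators
$$\Lip_0(M)\xrightarrow{T_4}\Lip_0(K)\xrightarrow{T_3}\Lip_0(N)\xrightarrow{T_2}\Lip_0(K)\xrightarrow{T_1}\Lip_0(M)$$
such that $T_1T_4=Id$ and $T_2T_3=Id$. The implicit constants in the notation $O(\cdot)$ depend only on the norms of these four operators.

Fix $z\in Z$ and let $Q=[1,2]^2$. Starting from the Lebesgue measure on $Q$, we apply Lemma \ref{kernel} four times. This gives a probability $\PP_z$ on the set of points
$$(x,\omega_1,\omega_2,\omega_3,\omega_4)\in Q\times\Omega(K)\times\Omega(N)\times\Omega(K)\times\Omega(M)$$
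and random variables $a_1\in\R^2$ and $a_2,a_3,a_4\in\R$. They are all $O(1)$, each $a_i$ depends only on $(x,\omega_1,..,\omega_i)$, and
\begin{equation}\label{chain}
\begin{aligned}
\nabla_x(T_1g)(x,z)&=\EE_z\big(a_1\,\partial g(\omega_1)\mid x\big),\\
\partial(T_2F)(\omega_1)&=\EE_z\big(a_2\,\partial F(\omega_2)\mid x,\omega_1\big),\\
\partial(T_3g)(\omega_2)&=\EE_z\big(a_3\,\partial g(\omega_3)\mid x,\omega_1,\omega_2\big),\\
\partial(T_4f)(\omega_3)&=\EE_z\big(a_4\,\partial f(\omega_4)\mid x,\omega_1,\omega_2,\omega_3\big),
\end{aligned}
\end{equation}
for all $g\in\Lip_0(K)$, $F\in\Lip_0(N)$ and $f\in\Lip_0(M)$. We write $a$ for the first coordinate of $a_1$.

We need some more random variables. Let $y\in K$ and $y'\in K$ be the limits of the first point of the pair along $\omega_1$ and $\omega_3$ respectively. For $\omega\in\Omega(N)$, put
$$\esc(\omega)=\inf_{c\in N}\ \lim_{(u,u')\to\omega}\min(1,\|u-c\|).$$
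Since $N$ is complete, $\D=\{\esc(\omega_2)=\ell(\omega_2)=0\}$ is the event that $\omega_2$ sits at a point of $N$. We call this point $v$, and we set $v=0$ outside $\D$. Next, let $\Delta$ be the limit along $\omega_4$ of $\min(1,\max(d(u,(x,z)),d(u',(x,z))))$. Then $\D'=\{\Delta=0\}$ is the event that $\omega_4$ sits at $(x,z)$.

For $0<\rho<1$, let $\N_\rho$ be the event that one of the five numbers
$$\ell(\omega_1),\quad \ell(\omega_2),\quad \ell(\omega_3),\quad \esc(\omega_2),\quad \Delta$$
belongs to $(0,\rho)$. Clearly $\PP_z(\N_\rho)\to0$ as $\rho\to0$. Suppose that $H\subset N$ is compact, $0<\rho_0\le\rho$ and $\zeta=(1-\dist(\cdot,H)/\rho_0)^+$. Outside $\D\cup\N_\rho$, either $\esc(\omega_2)\ge\rho$, and then $\zeta(\omega_2)=0$, or $\ell(\omega_2)\ge\rho$. So, for every bounded Lipschitz function $F$ on $N$,
\begin{equation}\label{offD}
|\zeta\,\partial F|(\omega_2)\le2\|F\|_\infty/\rho\quad\text{outside }\D\cup\N_\rho .
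\end{equation}

Finally, let $\pi:M\to\R^2$ be the first projection. We define a random $2\times2$ matrix $A$ and a random number $\alpha$ by
$$\forall\sigma\in\R^2\quad A\sigma=\one_{\D\cap\D'}\,a_2a_3a_4\,\big(\sigma\cdot\partial\pi(\omega_4)\big)\,a_1,\qquad \alpha=A_{11}.$$
They describe the part of the average that returns to the starting point $(x,z)$. Let $\G$ be the $\sigma$-algebra generated by $(x,y,v)$, and $\G'$ the one generated by $(x,y,v,y')$.

The next lemma is the only place where the RNP is used.

\begin{Lemma}\label{density}
For each $z\in Z$ there is a bounded $\G$-measurable random vector $W$ in $Y$ such that
$$\forall v^*\in Y^*\qquad \EE_z\big(\one_\D\,a\,a_2\,\partial v^*(\omega_2)\mid\G\big)=v^*(W).$$
\end{Lemma}

\begin{proof}
The formula $\Lambda_h(v^*)=\EE_z(h\one_\D\,aa_2\,\partial v^*(\omega_2))$ defines a bounded operator $h\mapsto\Lambda_h$ from $L_1(\G)$ into $Y^{**}$. By the RNP, it is enough to prove that it takes its values in $Y$. By density we may assume that $h=h_0(x)h_1(y)h_2(v)$, where the $h_i$'s are Lipschitz and bounded by $1$. As $Y$ is separable, we only have to show that $\Lambda_h(v_j^*)\to0$ for every weak$^*$ null sequence $(v_j^*)$ in $B_{Y^*}$.

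Let $\eps>0$. Choose $\rho$ with $\PP_z(\N_\rho)<\eps$, and a compact set $H\subset N$ with $\PP_z(v\notin H)<\eps$. Put $\zeta=(1-\dist(\cdot,H)/\rho)^+$, choose $0<s\le\eps\rho$ with $s\Lip(h_2\zeta)\le\eps$, and let $F_j=[v_j^*]_s$. For $j$ large, $|v_j^*|<s$ on $H$, so $\zeta\partial F_j(\omega_2)=\partial v_j^*(\omega_2)$ on $\D\cap\{v\in H\}$. Together with \eqref{offD}, \eqref{leibniz} and \eqref{chain}, this yields
$$\Lambda_h(v_j^*)=\EE_z\big(h_0(x)h_1(y)\,a\,\partial g_j(\omega_1)\big)+O(\eps),\quad\text{where } g_j=T_2(h_2\zeta F_j).$$
The sequence $(g_j)$ is weak$^*$ null, hence uniformly null on $K$. By \eqref{leibniz} and \eqref{chain}, the last expectation equals
$$\int_Qh_0(x)\,\frac{\partial}{\partial x_1}T_1(h_1g_j)(x,z)\,dx+o(1).$$
This tends to $0$, because the functions $T_1(h_1g_j)(\cdot,z)$ are uniformly Lipschitz and tend to $0$ pointwise. Since $\eps$ is arbitrary, we are done.
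\end{proof}

We now reduce these data to countably many possibilities. On each of $K$ and $N$, consider the algebra over $\mathbb Q$ generated by the constant $1$ and the functions $\min(1,d(\cdot,c))$, with $c$ in a fixed countable dense set. We call \emph{simple} the finite sums
\begin{equation}\label{simple}
\chi(y,v)=\sum_lp_l(y)q_l(v)\quad\text{and}\quad\Gamma(y,v,y')=\sum_l\tilde p_l(y)\tilde q_l(v)\tilde p'_l(y')\,v_l,
\end{equation}
where the scalar factors belong to these algebras and the vectors $v_l$ to a fixed countable dense subset of $Y$. For each dyadic square $R\subset Q$, we fix a smooth function $w_R$ supported in the interior of $R$, with $\int w_R=1$ and $0\le w_R\le4/|R|$.

\begin{Lemma}\label{data}
Let $\eta>0$ and $z\in Z$. There exist simple functions $\chi$ and $\Gamma$ with the following property. For every $\eps>0$ there are a rational $\rho\in(0,1)$ and a dyadic square $R\subset Q$ of side at most $\rho/10$ such that, for $w=w_R(x)$:

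\smallskip
(i) $\EE_z(w\one_{\N_\rho})\le\eps$.

\smallskip
(ii) $|\EE_z(w\,h\,(1-\chi)\,\alpha)|\le8\eta$ for every $\G'$-measurable $h$ with $|h|\le1$.

\smallskip
(iii) $\EE_z\big(w\,\|\chi W-\EE_z(\alpha\Gamma\mid\G)\|\big)\le8\eta$.
\end{Lemma}

\begin{proof}
Put $\bar\alpha=\EE_z(\alpha\mid\G')$ and $\gamma=\EE_z(\bar\alpha^2\mid\G)$. For bounded $\chi$ and $\Gamma$, measurable with respect to $\G$ and $\G'$ respectively, let
$$V(\chi,\Gamma)=|1-\chi|\,|\bar\alpha|+\|\chi W-\EE_z(\alpha\Gamma\mid\G)\|.$$
For $\chi=\gamma/(\gamma+\eta^2)$ and $\Gamma=\bar\alpha W/(\gamma+\eta^2)$ the second term vanishes, so
$$\EE_zV(\chi,\Gamma)\le\EE_z\frac{\eta^2\sqrt\gamma}{\gamma+\eta^2}\le\frac\eta2 .$$
These two functions can be approximated in $L_1$ by functions which are simple on each square of a dyadic partition of $Q$. Hence there are a dyadic square $R_0$ and simple functions $\chi$, $\Gamma$ such that $V=V(\chi,\Gamma)$ satisfies $\EE_z(V\mid x\in R_0)\le\eta$.

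Given $\eps$, choose a rational $\rho$ with $\PP_z(\N_\rho\mid x\in R_0)\le\eps/8$. Divide $R_0$ into dyadic squares of side at most $\rho/10$. On one of them, say $R$, the conditional mean of $V/\eta+8\one_{\N_\rho}/\eps$ is at most $2$. The three estimates follow, since $w_R\le4/|R|$.
\end{proof}

\section{Separated planes and compactness}\label{Proof}

We shall use the following compact reduction theorem from \cite{ANPP}.

\begin{Theorem}\label{reduction}
Let $N$ be a complete metric space and let $\mathcal W$ be a relatively weakly compact subset of $\F(N)$. For every $\eps>0$ there is a compact set $H\subset N$, containing the base point, such that $\mathcal W\subset\F(H)+\eps B_{\F(N)}$.
\end{Theorem}

Let us describe the plan. A wave of length $r$ carried by one of infinitely many separated planes becomes uniformly small on $K$. It can therefore be multiplied by fixed functions at almost no cost. What comes back to the plane is still a gradient, and this prevents $\alpha$ from detecting waves of length $Lr$ (Lemma \ref{curl}). On the other hand, we will see that Lemma \ref{data} forces $\alpha$ to detect them.

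We first fix the parameters. Let $\eta>0$. By Baire's theorem, there are simple functions $\chi$ and $\Gamma$ which satisfy Lemma \ref{data} for all $z$ in a non meager subset of $Z$. We fix them, with their expressions \eqref{simple}. The implicit constants in $O'(\cdot)$ may depend on these expressions and on the norms of the $T_i$'s, but on nothing else. Let $L\ge1$ and $\eps\in(0,1)$. We will show that
\begin{equation}\label{goal}
\frac12\le O(\eta)+O'\Big(\frac1L+L\eps\Big).
\end{equation}

There are only countably many pairs $(\rho,R)$. So one of them satisfies (i), (ii) and (iii) for all $z$ in a non meager set $Z_0$, which is then dense in some open ball. We fix this pair and write $w=w_R$.

By the weak$^*$ continuity of $T_4$ and the compactness of $K$, there is $s_0>0$ such that $\|T_4f\|_\infty\le\eps\rho$ whenever $\Lip(f)\le3$ and $\|f\|_\infty\le s_0$. The set $Z_0$ has subsets of arbitrarily small diameter which are not totally bounded. By Ramsey's theorem, we can thus find $r>0$ and points $z_0,z_1,z_2,..$ in $Z_0$ such that
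\begin{equation}\label{choicer}
\forall m\ne m'\quad r\le d(z_m,z_{m'})\le2r,\qquad Lr\le\min\Big(s_0,\ \frac{\eps\rho}{20},\ \frac{\eps}{\|\nabla w\|_1}\Big).
\end{equation}
We put $k=1/(Lr)$. We also fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For uniformly bounded random variables $U_m$ and for events $\mathcal E$, we write
$$\bE(U_m)=\lim_{m\to\mathcal U}\EE_{z_m}\big(w(x)U_m\big)\quad\text{and}\quad\bP(\mathcal E)=\bE(\one_{\mathcal E}).$$
Then $\bP$ is a finitely additive probability, and $\bP(\N_\rho)\le\eps$.

Next we define the waves. We use three Lipschitz functions with values in $[0,1]$:
\begin{itemize}
\item $\phi$ on $\R^2$, equal to $1$ within distance $\rho/20$ of $R$ and to $0$ beyond distance $\rho/10$, with $\Lip(\phi)\le20/\rho$;
\item $\psi$ on $Z$, equal to $1$ on $B(z_0,\rho/8)$ and to $0$ outside $B(z_0,\rho/4)$, with $\Lip(\psi)\le8/\rho$;
\item $\psi_m$ on $Z$, equal to $1$ on $B(z_m,r/4)$ and to $0$ outside $B(z_m,r/2)$, with $\Lip(\psi_m)\le4/r$.
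\end{itemize}
For $\sigma\in\{-1,1\}^2$, set
$$f(x,z)=\phi(x)\psi(z)\frac{\sin(kx_1)}{k}\quad\text{and}\quad f_m^\sigma(x,z)=-ir\,\phi(x)\psi_m(z)\,e^{i\sigma\cdot x/r}.$$
These functions vanish at the base point and are bounded by $\eps\rho$. We have $\Lip(f)\le3$ and $\Lip(f_m^\sigma)=O(1)$. The sequence $(f_m^\sigma)_m$ is weak$^*$ null, since the sets $\{\psi_m\neq0\}$ are disjoint.

Let $x\in R$. Both $f$ and $f^\sigma_m$ are supported within distance $\rho/2$ of $(x,z_m)$, so their difference quotients are $O(\eps)$ when $\Delta\ge\rho$. On $\D'$ the chain rule applies. Therefore, under $\PP_{z_m}$, for $x\in R$ and outside $\N_\rho$,
\begin{equation}\label{waves}
\begin{aligned}
\partial f(\omega_4)&=\one_{\D'}\cos(kx_1)\,\partial\pi_1(\omega_4)+O(\eps),\\
\partial f_m^\sigma(\omega_4)&=\one_{\D'}\,e^{i\sigma\cdot x/r}\,\sigma\cdot\partial\pi(\omega_4)+O(\eps).
\end{aligned}
\end{equation}

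For a bounded Lipschitz function $b$ on $K$ and $G\in\Lip_0(K)$, let
$$J(b,G)=\bE\big(e^{-ikx_1}\,a\,b(y)\,\partial G(\omega_1)\big).$$

\begin{Lemma}\label{tight}
There is a compact set $H\subset N$, containing $0$, with the following property. For every Lipschitz $b$ with $|b|\le1$, the functional $F\mapsto J(b,T_2F)$ on $\Lip_0(N)$ is at distance $O(1/L)$ from the complexification of $\F(H)$.
\end{Lemma}

\begin{proof}
Let $\lambda_m$ be the image under $\omega_1$ of the complex measure $w(x)e^{-ikx_1}a\,\PP_{z_m}$, and let $\lambda$ be the weak$^*$ limit of $(\lambda_m)$ along $\mathcal U$. Then $J(b,G)=\int b\,\partial G\,d\lambda$. By \eqref{chain} and an integration by parts,
$$\int\partial G\,d\lambda_m=-\int\frac{\partial}{\partial x_1}\big(w(x)e^{-ikx_1}\big)\,(T_1G)(x,z_m)\,dx .$$
Denote by $\mu(G)$ the right hand side with $z_0$ in place of $z_m$. The functional $\mu$ is weak$^*$ continuous, and by \eqref{choicer}
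$$\Big|\int\partial G\,d\lambda-\mu(G)\Big|\le(k+\|\nabla w\|_1)\,2r\,\Lip(T_1G)=O(1/L)\Lip(G).$$
The Hahn-Banach theorem gives a measure $\lambda'$ on $\Omega(K)$ such that $\|\lambda'-\lambda\|=O(1/L)$ and $\int\partial G\,d\lambda'=\mu(G)$ for all $G$.

Put $\nu_b(G)=\int b\,\partial G\,d\lambda'$. By \eqref{leibniz}, $|\nu_b(G)-\mu(bG)|\le\|\lambda'\|\Lip(b)\|G\|_\infty$. So $\nu_b$ tends to $0$ along weak$^*$ null sequences, which means that it belongs to the complexification of the separable space $\F(K)$. The functions bounded by $1$ form a weakly compact subset of $L_1(|\lambda'|)$. Hence the set of all $\nu_b$ with $|b|\le1$ is relatively weakly compact, and so is its image under the preadjoint of $T_2$. We conclude by applying Theorem \ref{reduction}, with tolerance $1/L$, to the real and imaginary parts of this image.
\end{proof}

We fix such a set $H$. The laws of $v$ under the probabilities $\PP_{z_m}$ need not be tight, but the next lemma shows that they are nearly so close to $H$.

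\begin{Lemma}\label{trunc}
There is $\rho_0\in(0,\rho]$ such that $\zeta=(1-\dist(\cdot,H)/\rho_0)^+$ has the following property. For all $c\ge1$ and $0<s\le\eps\rho_0$ there is a finite set $S\subset N$ such that
$$\bE\,\big|\zeta\,\partial[F_m]_s-\one_\D\,\zeta\,\partial F_m\big|(\omega_2)\le6c\,\eps$$
whenever $\Lip(F_m)\le c$ and $\max_S|F_m|\le s/2$ for all large $m$.
\end{Lemma}

\begin{proof}
For $t>0$, let $\tau(t)$ be the supremum of $\bP(\D\cap\{\dist(v,S)<t\})$ over all finite sets $S\subset N$. The function $\tau$ is nondecreasing, so we can choose $\rho_0\le\rho$ with $\tau(2\rho_0)<\tau(0^+)+\eps/2$.

Given $c$ and $s$, pick a finite set $S$ such that
$$\bP\big(\D\cap\{\dist(v,S)<s/2c\}\big)>\tau(0^+)-\eps/2 .$$
After enlarging $S$, we may assume that $H$ lies within distance $\rho_0$ of $S$. Then $\zeta(v)\ne0$ implies $\dist(v,S)<2\rho_0$. Consequently the event
$$\mathcal E=\D\cap\{\zeta(v)\neq0\}\cap\{\dist(v,S)\ge s/2c\}$$
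satisfies $\bP(\mathcal E)\le\eps$.

On $\D\setminus\mathcal E$, either $\zeta(v)=0$ or $|F_m(v)|<s$, and in both cases the difference to be estimated is zero. Outside $\D\cup\N_\rho$ it is at most $2\eps$, by \eqref{offD}. On $\mathcal E\cup\N_\rho$ it is at most $2c$.
\end{proof}

We fix $\rho_0$ and $\zeta$. It is in the next step that the two dimensions of the plane are needed.

\begin{Lemma}\label{curl}
Let $b_1,b_3$ be Lipschitz functions on $K$ and $b_2$ a Lipschitz function on $N$, all bounded by $1$. Put $b=b_1(y)\,b_2(v)\,\zeta(v)\,b_3(y')$. Then
$$\bE\big(e^{-ikx_1}\,b\,\alpha\big)=O(L\eps).$$
\end{Lemma}

\begin{proof}
Fix $\sigma\in\{-1,1\}^2$, and $0<s\le\eps\rho_0$ such that $s\Lip(b_2\zeta)\le\eps$. Define successively
$$h_m=T_4f_m^\sigma,\quad F_m=T_3(b_3h_m),\quad G_m=T_2\big(b_2\zeta\,[F_m]_s\big),\quad U_m=T_1(b_1G_m).$$
Each of these sequences is weak$^*$ null. As $K$ is compact, $(h_m)$ and $(G_m)$ tend to $0$ uniformly. By \eqref{leibniz}, all four functions have Lipschitz constants $O(1)$ for $m$ large. In particular Lemma \ref{trunc} applies to $(F_m)$, with $c=O(1)$.

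Let $\Phi:Q\to\mathbb C^2$ be continuous, with $|\Phi|\le3$. We alternate between \eqref{chain} and \eqref{leibniz}, using Lemma \ref{trunc} in the third line and \eqref{waves} in the last one:
\begin{align*}
\lim_{m\to\mathcal U}\int w\,\Phi\cdot\nabla_xU_m(x,z_m)\,dx
&=\bE\big((\Phi\cdot a_1)\,b_1(y)\,\partial G_m(\omega_1)\big)\\
&=\bE\big((\Phi\cdot a_1)\,b_1(y)\,a_2\,(b_2\zeta\,\partial[F_m]_s)(\omega_2)\big)+O(\eps)\\
&=\bE\big((\Phi\cdot a_1)\,b_1(y)\,a_2\one_\D\,(b_2\zeta)(v)\,\partial F_m(\omega_2)\big)+O(\eps)\\
&=\bE\big((\Phi\cdot a_1)\,b\,\one_\D\,a_2a_3a_4\,\partial f^\sigma_m(\omega_4)\big)+O(\eps)\\
&=\bE\big(b\,e^{i\sigma\cdot x/r}\,\Phi\cdot A\sigma\big)+O(\eps).
\end{align*}

Write $(t_1,t_2)^\perp=(t_2,-t_1)$ and $\sigma'=\sigma+(1/L,0)$, and take $\Phi=e^{-i\sigma'\cdot x/r}\,\sigma'^\perp$. The field $(\nabla(we^{-i\sigma'\cdot x/r}))^\perp$ is divergence free and compactly supported, so its integral against $\nabla_xU_m(\cdot,z_m)$ vanishes. It follows that the left hand side above is $O(r\|\nabla w\|_1)=O(\eps)$.

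Since $k=1/(Lr)$, we have shown that the matrix $B=\bE(e^{-ikx_1}bA)$ satisfies, for the four values of $\sigma$,
$$\sigma'^\perp\cdot B\sigma=\sigma_2(B_{11}\sigma_1+B_{12}\sigma_2)-\Big(\sigma_1+\frac1L\Big)(B_{21}\sigma_1+B_{22}\sigma_2)=O(\eps).$$
Multiplying by $\sigma_1\sigma_2$ and averaging over $\sigma$ gives $B_{11}-B_{22}=O(\eps)$. Multiplying by $\sigma_2$ and averaging gives $B_{22}=O(L\eps)$. Thus $B_{11}=O(L\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to establish \eqref{goal}. This will be a contradiction if we choose first $\eta$ small, then $L$ large, and finally $\eps$ small.

\smallskip
\emph{Step 1: a function on $N$ which detects the long wave.} Let $g=T_4f$. It is real valued, and $\|g\|_\infty\le\eps\rho$ by \eqref{choicer}. Since $T_1g=f$,
$$J(1,g)=\int w(x)e^{-ikx_1}\cos(kx_1)\,dx=\frac12+O(\|\nabla w\|_1/k)=\frac12+O(\eps).$$
For $t>0$, put $g_t=(e^{itg}-1)/(it)$. Then $\Lip(g_t)=O(1)$ and $\|g_t\|_\infty\le\min(\eps\rho,2/t)$. We use the chain rule where $\ell=0$, and \eqref{leibniz} where $\ell\ge\rho$. This shows that, on $\Omega(K)$,
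\begin{equation}\label{twist}
\partial g_t=e^{itg}\,\partial g+O(\eps)\quad\text{unless }0<\ell<\rho .
\end{equation}
Hence $J(e^{-itg},g_t)=\frac12+O(\eps)$ for every $t$.

Choose $0<s\le\eps\rho_0$ such that $s\Lip(q_l\zeta)\le\eps$ for all the functions $q_l$ in \eqref{simple}. The functions $T_3g_t$ have Lipschitz constants at most some $c=O(1)$. Let $S$ be given by Lemma \ref{trunc} for $c$ and $s$. As $t\to\infty$, $T_3g_t$ tends to $0$ uniformly on compact sets. We fix $t$ such that $|T_3g_t|\le s/2$ on $H\cup S$, and we set $F=[T_3g_t]_s$.

The function $\zeta F$ has Lipschitz constant $O(1)$ and coincides with $T_3g_t$ on $H$. As $T_2T_3g_t=g_t$, Lemma \ref{tight} yields
$$J\big(e^{-itg},T_2(\zeta F)\big)=\frac12+O\Big(\eps+\frac1L\Big).$$
Let $\theta=e^{-ikx_1}e^{-itg(y)}$. For a finite sum $\chi'$ of products of bounded Lipschitz functions on $K$ and on $N$, and for $F'\in\Lip_0(N)$, define
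$$I(\chi',F')=\bE\big(\theta\,\chi'(y,\omega_2)\,a\,a_2\,(\zeta\,\partial F')(\omega_2)\big).$$
By \eqref{chain} and \eqref{leibniz}, the previous estimate becomes
\begin{equation}\label{step1}
I(1,F)=\frac12+O\Big(\eps+\frac1L\Big).
\end{equation}

\smallskip
\emph{Step 2: the contribution of $1-\chi$.} We apply Lemma \ref{trunc}, then \eqref{chain} and \eqref{twist}, and finally \eqref{waves}:
\begin{align*}
I(1-\chi,F)&=\bE\big(\theta\,(1-\chi)\,\zeta(v)\,\one_\D\,aa_2\,\partial(T_3g_t)(\omega_2)\big)+O'(\eps)\\
&=\bE\big(\theta\,(1-\chi)\,\zeta(v)\,\one_\D\,aa_2a_3a_4\,e^{itg(y')}\,\partial f(\omega_4)\big)+O'(\eps)\\
&=\bE\big(\theta\,\zeta(v)\,e^{itg(y')}\cos(kx_1)\,(1-\chi)\,\alpha\big)+O'(\eps).
\end{align*}
So, by (ii) of Lemma \ref{data},
\begin{equation}\label{step2}
I(1-\chi,F)=O(\eta)+O'(\eps).
\end{equation}

\smallskip
\emph{Step 3: smoothing.} There are functions $F_j$ on $Y$ which tend to $F$ pointwise on $N$ and satisfy $F_j(0)=0$, $\Lip(F_j)=O(1)$ and $\|F_j\|_\infty=O(s)$, each of them being of the form $\varphi(v_1^*,..,v_n^*)$ with $v_i^*\in Y^*$ and $\varphi$ smooth with bounded first and second derivatives. Indeed, take the first $j$ points of a dense sequence in $N$, and a linear contraction from $Y$ into some $\ell_\infty^n$ which is isometric on them. Extend the real and imaginary parts of $F$ from the images of these points to $\ell_\infty^n$ with the same Lipschitz constants. Then truncate at level $s$, convolve with a sufficiently narrow smooth kernel, and subtract the value at $0$.

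By \eqref{leibniz}, \eqref{chain} and the choice of $s$,
$$I(\chi,F_j-F)=\sum_lJ\big(e^{-itg}p_l,\,T_2(q_l\zeta(F_j-F))\big)+O'(\eps).$$
The functions $q_l\zeta(F_j-F)$ have Lipschitz constants $O'(1)$ and tend to $0$ pointwise. Since $t$ is fixed, Lemma \ref{tight} shows that $\tilde F=F_j$ satisfies, for $j$ large enough,
\begin{equation}\label{step3}
I(\chi,F)=I(\chi,\tilde F)+O'\Big(\eps+\frac1L\Big).
\end{equation}

\smallskip
\emph{Step 4: the contribution of $\chi$.} Write $\tilde F=\varphi(v_1^*,..,v_n^*)$. Its differential has the form $d\tilde F(v)=\sum_i\varphi_i(v)v_i^*$, where the $\varphi_i$'s are bounded and Lipschitz, and $\|d\tilde F(v)\|=O(1)$. On $\D$, the chain rule gives $\partial\tilde F(\omega_2)=\sum_i\varphi_i(v)\,\partial v_i^*(\omega_2)$. We now use \eqref{offD}, then Lemma \ref{density}, and then (iii) of Lemma \ref{data}:
\begin{align*}
I(\chi,\tilde F)&=\bE\big(\theta\,\chi\,\zeta(v)\,\one_\D\,aa_2\,\partial\tilde F(\omega_2)\big)+O'(\eps)\\
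&=\bE\big(\theta\,\zeta(v)\,\langle d\tilde F(v),\chi W\rangle\big)+O'(\eps)\\
&=\bE\big(\theta\,\zeta(v)\,\langle d\tilde F(v),\Gamma(y,v,y')\rangle\,\alpha\big)+O(\eta)+O'(\eps).
\end{align*}
By \eqref{simple}, the last expectation is a sum of $O'(1)$ terms of the type considered in Lemma \ref{curl}, with
$$b_1=e^{-itg}\tilde p_l,\qquad b_2=\tilde q_l\,\langle d\tilde F(\cdot),v_l\rangle,\qquad b_3=\tilde p'_l .$$
These functions are Lipschitz and their uniform norms are $O'(1)$. Therefore
\begin{equation}\label{step4}
I(\chi,\tilde F)=O(\eta)+O'(L\eps).
\end{equation}
Since $I(1,F)=I(1-\chi,F)+I(\chi,F)$, the estimates \eqref{step1}, \eqref{step2}, \eqref{step3} and \eqref{step4} give \eqref{goal}.
\end{proof}

We finish with proper metric spaces, that is, spaces whose closed balls are compact.

\begin{Corollary}
Theorem \ref{main} and Corollaries \ref{corRNP} and \ref{corsub} remain true with ``proper'' in place of ``compact''.
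\end{Corollary}

\begin{proof}
It is enough to know that the free space over a proper space $P$ is isomorphic to the free space over a compact space. We recall the argument, which follows the construction in \cite{AACD}.

For $p\in P$, let $|p|=d(p,0)$, $n(p)=(1+|p|)^2$ and $\kappa(p)=\delta(p)/n(p)$. The map $\kappa$ is continuous and tends to $0=\kappa(0)$ at infinity, so $K=\kappa(P)$ is a compact subset of $\F(P)$. The restriction map from $\Lip_0(P)=\F(P)^*$ to $\Lip_0(K)$ is bounded, one to one and weak$^*$ continuous. If $g\in\Lip_0(K)$ has norm $1$, then $f=n\cdot(g\circ\kappa)$ satisfies, for $|p|\le|q|$,
$$|f(p)-f(q)|\le d(p,q)+2|q|\,\frac{n(q)-n(p)}{n(q)}\le5\,d(p,q),$$
and the restriction of $f$ is $g$. So the restriction map is onto, and it is the adjoint of an isomorphism from $\F(K)$ onto $\F(P)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AACD} F. Albiac, J. L. Ansorena, M. C\'uth and M. Doucha, Lipschitz algebras and Lipschitz-free spaces over unbounded metric spaces, Int. Math. Res. Not. (2022).

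\bibitem{AM} R. J. Aliaga and R. Medina, Lipschitz extension and Lipschitz-free spaces over nets in normed spaces, arXiv:2601.03131.

\bibitem{ANPP} R. J. Aliaga, C. No\^us, C. Petitjean and A. Proch\'azka, Compact reduction in Lipschitz-free spaces, Studia Math. 260 (2021), 341--359.

\bibitem{B} E. Basset, On the weak-fragmentability index of some Lipschitz-free spaces, Studia Math. (2025).

\bibitem{Bo} J. Bourgain, The Dunford-Pettis property for the ball-algebras, the polydisc-algebras and the Sobolev spaces, Studia Math. 77 (1984), 245--253.

\bibitem{CCD} L. Candido, M. C\'uth and M. Doucha, Isomorphisms between spaces of Lipschitz functions, J. Funct. Anal. 277 (2019), 2697--2727.

\bibitem{DU} J. Diestel and J. J. Uhl, Vector measures, Mathematical Surveys 15, Amer. Math. Soc., 1977.

\bibitem{GP} L. Garc\'{\i}a-Lirola and A. Proch\'azka, Pe\l czy\'nski space is isomorphic to the Lipschitz free space over a compact set, Proc. Amer. Math. Soc. 147 (2019), 3057--3060.

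\bibitem{GK} G. Godefroy and N. J. Kalton, Lipschitz-free Banach spaces, Studia Math. 159 (2003), 121--141.

\bibitem{GO} G. Godefroy and N. Ozawa, Free Banach spaces and the approximation properties, Proc. Amer. Math. Soc. 142 (2014), 1681--1687.

\bibitem{HLP} P. H\'ajek, G. Lancien and E. Perneck\'a, Approximation and Schur properties for Lipschitz free spaces over compact metric spaces, arXiv:1507.02701.

\bibitem{K1} N. J. Kalton, The endomorphisms of $L_p$ $(0\le p\le1)$, Indiana Univ. Math. J. 27 (1978), 353--381.

\bibitem{K2} N. J. Kalton, Spaces of Lipschitz and H\"older functions and their applications, Collect. Math. 55 (2004), 171--217.

\bibitem{Kau} P. L. Kaufmann, Products of Lipschitz-free spaces and applications, Studia Math. 226 (2015), 213--227.

\bibitem{Ki} S. V. Kislyakov, Sobolev embedding operators and the nonisomorphism of certain Banach spaces, Funktsional. Anal. i Prilozhen. 9 (1975), no. 4, 22--27.

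\bibitem{L} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 1, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145.

\bibitem{M} F. Mason, The Dunford-Pettis property for Lipschitz-free spaces over $\R^n$, arXiv:2609.28842.

\bibitem{NS} A. Naor and G. Schechtman, Planar earthmover is not in $L_1$, SIAM J. Comput. 37 (2007), 804--826.

\bibitem{W} N. Weaver, Lipschitz algebras, second edition, World Scientific, 2018.

\end{thebibliography}

\end{document}
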